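\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
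\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\alb}{alb}

\title[O'Grady sixfolds as moduli spaces of stable bundles]{O'Grady sixfolds as moduli spaces of stable bundles on Hilbert schemes of Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moduli spaces of stable sheaves on hyperk\"ahler manifolds are a source of further hyperk\"ahler manifolds. We show that O'Grady's six-dimensional deformation type arises in this way. For every abelian surface $A$ and every $n\geq 2$, we construct a smooth connected component of a Gieseker moduli space on $\Km(A)^{[n]}$ which consists of slope-stable vector bundles and is isomorphic to O'Grady's symplectic resolution. We describe all the bundles in this component. The case $n=2$ answers a question of Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder; for principally polarized $A$, the bundles can then be taken of rank $72$.
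\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hyperk\"ahler manifolds as moduli spaces}
All known deformation types of compact hyperk\"ahler manifolds can be built from sheaves on K3 or abelian surfaces. Beauville's two series \cite{Bea83} come from moduli spaces of stable sheaves; see \cite{Muk84,Yos01}. The types OG10 and OG6 of O'Grady \cite{OG99,OG03} require an extra step. The relevant moduli spaces contain strictly semistable sheaves and are singular, and the hyperk\"ahler manifold appears only after a blowup.

One may hope to avoid this step by replacing the surface with a hyperk\"ahler manifold of higher dimension. Moduli spaces of bundles on such a manifold carry holomorphic two-forms \cite{Kob86}, but their smoothness is no longer automatic, and it is difficult to control every sheaf in a connected component. Earlier work in this direction includes
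\begin{itemize}
\item the smooth components of moduli spaces on Hilbert schemes found by Reede and Zhang \cite{RZ21},
\item O'Grady's moduli spaces of bundles on fourfolds of $\mathrm{K3}^{[2]}$ type, related to manifolds of $\mathrm{K3}^{[m]}$ type \cite{OG24},
\item Bottini's realization of manifolds of OG10 type as moduli spaces of stable bundles on fourfolds of $\mathrm{K3}^{[2]}$ type \cite{Bot24a,Bot24b}.
\end{itemize}
The analogue of Bottini's theorem for OG6 is posed as an open problem in \cite[Problem~19]{EHK26}, in the following form.
\begin{quote}
\emph{Let $W=\Km(A)^{[2]}$, where $A$ is a principally polarized abelian surface of Picard number one. For a suitable choice of $A$, of a polarization and of a Chern character, does the moduli space of Gieseker-semistable sheaves on $W$ have a smooth connected component of OG6 type all of whose points are stable?}
\end{quote}

\subsection{Main results}
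The answer is affirmative, for every abelian surface and in every dimension.

\begin{theorem}\label{thm:main}
Let $A$ be an abelian surface, let $n\geq2$, and set $W=\Km(A)^{[n]}$. There exist a polarization $H$ and a Chern character $w$ on $W$ such that the Gieseker moduli space $M_H(w)$ has a smooth connected component of OG6 type consisting entirely of $\mu_H$-stable vector bundles. If $A$ is principally polarized, their rank can be taken to be $36\,n(n-1)$.
\end{theorem}

We determine the component up to isomorphism. Let $v$ be a Mukai vector on $A$ with $v^2=2$ and of rank $r\geq3$. Let $K$ be an Albanese fiber of the moduli space of semistable sheaves on $A$ with Mukai vector $2v$, for a generic polarization, and let $\widetilde K\to K$ be O'Grady's resolution.

\begin{theorem}[\textit{cf.} Theorem~\ref{thm:component}]\label{thm:precise}
For every such $v$ and every $n\geq2$, the manifold $\widetilde K$ is isomorphic, as a scheme, to a connected component of a Gieseker moduli space on $\Km(A)^{[n]}$. The points of this component are slope-stable vector bundles of rank $4r^2n(n-1)$.
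\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:precise} to $v=(4d-1,2\ell,1)$, where $\ell$ is an ample class with $\ell^2=2d$. If $\Theta$ is a principal polarization, take $v=(3,\Theta,0)$ instead.
\end{proof}

\subsection{The bundles}
The Hilbert scheme $W$ is a crepant resolution of the quotient of $A^n$ by the group of signed permutations, so bundles on $W$ can be produced from equivariant bundles on $A^n$. Every polystable sheaf $F$ in $K$ is symmetric. Its external square $F\boxtimes F$ is therefore equivariant for the group $\Gamma\simeq(\Z/2)^2$ generated by the reflections of $A\times A$ in the diagonal and in the antidiagonal. We twist this square by a line bundle of indefinite curvature, induce it to the full group, and descend it to $W$. The twist ensures that induction creates no new deformations.

If $F$ is strictly semistable, then so is $F\boxtimes F$. On $W$, however, the slope of a bundle acquires a correction term from the exceptional divisor of the Hilbert--Chow morphism, governed by the traces of the two reflections. For the right choice of signs, this term separates the simple factors $P$, $U$, $Q$ of $F\boxtimes F$. The stable extensions of these factors then reproduce the fibers of O'Grady's resolution, as shown in Table~\ref{table}.

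\begin{table}[h]
\caption{The equivariant bundles lying over the three strata of $K$. Here $\Sigma$ is the singular locus of $K$, and $\Omega$ is the singular locus of $\Sigma$.}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
Type & Stratum & Simple factors, from top to bottom & Parameter space\\ \hline
0 & $K\setminus\Sigma$ & $F\boxtimes F$ & point\\
I & $\Sigma\setminus\Omega$ & $P,\ Q$ & $\PP^1$\\
II & $\Omega$ & $P,\ U^{\oplus2},\ Q$ & $\LG(2,4)$
\end{tabular}
\end{table}

Several ingredients have precedents. Bundles on Hilbert schemes obtained from external powers are studied by O'Grady \cite{OG22} and Markman \cite{Mar24}, and induced external products appear in \cite{OG24}. Deducing stability from a nef class pulled back from the quotient is the method of Stapleton \cite{Sta16}. The idea of resolving a moduli space by passing to larger bundles with a perturbed stability condition goes back to Seshadri \cite{Ses77}, and our perturbation is a stability condition in the sense of King \cite{Kin94}. We do not claim that our bundles are modular in the sense of \cite{OG22}.

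\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:og} collects what we need about O'Grady sixfolds.
\item In Section~\ref{sec:squares}, we define and classify the equivariant bundles of Table~\ref{table}, which we call admissible.
\item In Sections~\ref{sec:ext} and~\ref{sec:limits}, we bound their first-order deformations and show that one-parameter families of squares have admissible limits.
\item In Section~\ref{sec:transfer}, we turn admissible bundles into stable bundles on $W$.
\item In Section~\ref{sec:component}, we identify the resulting component with $\widetilde K$.
\end{itemize}

\section{Notation}\label{sec:notation}
\begin{itemize}
\item We work over $\C$. The words \emph{stable} and \emph{semistable} refer to Gieseker stability, and the prefix $\mu$ to slope stability. The semistable sheaves with a given reduced Hilbert polynomial form, together with $0$, an abelian category of finite length which is closed under extensions. We write $\gr$ for the direct sum of the Jordan--H\"older factors.

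\item Let $A$ be an abelian surface and $\iota=-\mathrm{id}_A$. Let $\widetilde A$ be the blowup of $A$ along $A[2]$. We set $S=\Km(A)=\widetilde A/\iota$ and $W=S^{[n]}$, with $n\geq2$.

\item We fix a Mukai vector $v=(r,c,\chi)\in\Z\oplus\NS(A)\oplus\Z$ with
\[v^2=c^2-2r\chi=2,\qquad r\geq3.\]
We also fix a polarization $h$ on $A$ which is $2v$-generic in the sense of \cite{PR13}. Such polarizations always exist, and the condition is empty in Picard number one. By \cite[Theorem~4.C.3]{HL10}, if $F$ is $\mu$-semistable with Mukai vector $v$ or $2v$, then
\begin{equation}\label{eq:generic}
c_1(F')/\rk F'=c/r\quad\text{for every nonzero }F'\subset F\text{ with }\mu(F')=\mu(F).
\end{equation}
Each power of $A$ is polarized by the sum of the pullbacks of $h$.

\item Let $Y=A\times A$, and let $\Gamma\simeq(\Z/2)^2$ be generated by
\[\sigma(x,y)=(y,x),\qquad \tau(x,y)=(-y,-x).\]
For a $\Gamma$-equivariant vector bundle $G$ on $Y$, with fiber $G|_0$ at the origin, we set
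\[\theta(G)=\tr(\sigma\colon G|_0\to G|_0)+\tr(\tau\colon G|_0\to G|_0).\]
This number is additive in exact sequences of equivariant bundles.

\item Let $X=A^n$, and let $D=(\Z/2)^n\rtimes\mathfrak S_n$ act on $X$ by signed permutations. We write $\iota_j$ for the sign change of the $j$th coordinate, and $\rho\colon W\to X/D$ for the natural crepant resolution. We regard $\Gamma$ as a subgroup of $D$ acting on the first two coordinates.

\item For equivariant sheaves, $\Ext^i_\Gamma$ is the invariant part of $\Ext^i$, and similarly for other groups.
\end{itemize}

\section{O'Grady sixfolds}\label{sec:og}
Let $M_v$ and $M_{2v}$ be the moduli spaces of semistable sheaves on $A$ with Mukai vectors $v$ and $2v$.

\begin{lemma}\label{lem:bundles}
Every semistable sheaf with Mukai vector $v$ is a $\mu$-stable vector bundle. Every semistable sheaf with Mukai vector $2v$ is a vector bundle, and it is either $\mu$-stable or an extension of two members of $M_v$.
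\end{lemma}

\begin{proof}
Since $c^2/2-r\chi=1$, the pair $(r,c)$ is primitive. By \eqref{eq:generic}, a subsheaf of the same slope has rank divisible by $r$. In particular, a $\mu$-semistable sheaf with Mukai vector $v$ is $\mu$-stable.

Let $F$ be semistable with Mukai vector $mv$, where $m\in\{1,2\}$, and let $l$ be the length of $F^{\vee\vee}/F$. Bogomolov's inequality for $F^{\vee\vee}$ reads $2m^2-2mrl\geq0$. As $r\geq3$, we get $l=0$.

Suppose finally that $m=2$ and that $F$ is not $\mu$-stable. Then $F$ is an extension of two torsion-free $\mu$-semistable sheaves with Mukai vectors $v\pm(0,0,j)$. Bogomolov's inequality gives $2\mp2rj\geq0$, so $j=0$.
\end{proof}

The determinant of a sheaf and that of its Fourier--Mukai transform define, after the choice of a base point, a morphism $\alb\colon M_v\to\widehat A\times A$. Since $v^2=2$, it is an isomorphism by \cite[Theorem~0.1]{Yos01}. Under this isomorphism, $\iota^*$ becomes a map $x\mapsto b-x$, so it has a fixed point $F_0$. We take $F_0$ as the base point. Then
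\begin{equation}\label{eq:minus}
\iota^*\text{ acts on the abelian fourfold }M_v\text{ as }-1.
\end{equation}
Define $\alb\colon M_{2v}\to\widehat A\times A$ in the same way, with base point $F_0^{\oplus2}$. It satisfies $\alb\circ\iota^*=-\alb$. Set $K=\alb^{-1}(0)$, and let $K^s\subset K$ be the stable locus. Since $\alb$ is additive on direct sums,
\[\Sigma:=K\setminus K^s=\{[F_1\oplus\iota^*F_1]\mid F_1\in M_v\}.\]
Let $\Omega\subset\Sigma$ be the set of the $256$ points for which $F_1\simeq\iota^*F_1$.

\begin{theorem}[\cite{OG03,LS06,PR13,PR14}]\label{thm:known}
The space $K$ is an irreducible normal projective sixfold with canonical singularities and trivial canonical class. Moreover, the following hold:
\begin{enumerate}
\item The singular locus of $K$ is $\Sigma$, and $K$ has transversal $A_1$ singularities along $\Sigma\setminus\Omega$.
\item At a point of\, $\Omega$, the analytic germ of $K$ is that of the variety $\{B\in\mathfrak{sp}_4\mid B^2=0\}$ at the origin. The singular locus of this variety consists of the matrices of rank at most one.
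\item The blowup $\widetilde K\to K$ of the reduced subvariety $\Sigma$ is a crepant resolution, and $\widetilde K$ is a hyperk\"ahler manifold of OG6 type. The exceptional divisor is irreducible, with fibers $\PP^1$ over $\Sigma\setminus\Omega$ and quadric threefolds over $\Omega$.
\item The variety $K$ is $\Q$-factorial.
\end{enumerate}
\end{theorem}

The next fact is well known; it underlies the relation between OG6 and $\mathrm{K3}^{[3]}$ in \cite{Rap07,MRS18}. We include a proof.

\begin{lemma}\label{lem:symmetric}
The involution $\iota^*$ is the identity on $K$. For $F\in K^s$, the invariant part of $\Ext^1(F,F)$ has dimension $6$.
\end{lemma}

\begin{proof}
The involution is the identity on the reduced subvariety $\Sigma$. The matrices of rank one span $\mathfrak{sp}_4$, so $T_z\Sigma=T_zK$ for $z\in\Omega$. An automorphism of finite order acting trivially on $T_zK$ acts trivially on $\cO_{K,z}$, and hence on $K$.

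The space $M_{2v}$ is smooth at $F$. Thus the fixed locus of $\iota^*$ is smooth at $F$, with tangent space $\Ext^1(F,F)^\iota$. This locus contains $K$, and $\alb$ maps it to the finite set of $2$-torsion points. So it coincides with $K$ near $F$.
\end{proof}

In particular, every $F\in K^s$ has an $\iota$-linearization, unique up to sign.

\section{Equivariant squares}\label{sec:squares}

\subsection{Slope stability of external products}
We recall two standard facts about sheaves on smooth polarized varieties.

\begin{lemma}\label{lem:saturated}
Let $\cV$ be a semistable sheaf whose Jordan--H\"older factors are $\mu$-stable vector bundles. Then every nonzero saturated subsheaf $\cV'\subset\cV$ with $\mu(\cV')=\mu(\cV)$ is semistable, with the same reduced Hilbert polynomial as $\cV$.
\end{lemma}

\begin{proof}
Choose a nonzero saturated subsheaf $\cV''\subset\cV'$ of the same slope and of minimal rank. It is $\mu$-stable and reflexive, and it has a nonzero map to a Jordan--H\"older factor of $\cV$. This map is an isomorphism in codimension one, hence an isomorphism. Pass to $\cV'/\cV''\subset\cV/\cV''$ and use induction on the rank.
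\end{proof}

\begin{lemma}\label{lem:product}
If $\cV_i$ is a $\mu$-stable vector bundle on $(Z_i,h_i)$ for $i=1,2$, then $\cV_1\boxtimes\cV_2$ is $\mu$-stable on $(Z_1\times Z_2,h_1+h_2)$.
\end{lemma}

\begin{proof}
Let $\cV'$ be a nonzero saturated subsheaf. Its slope is a fixed positive linear combination of the slopes of its restrictions to general fibers $Z_1\times\{y\}$ and $\{x\}\times Z_2$. On these fibers, $\cV_1\boxtimes\cV_2$ is a sum of copies of $\cV_1$ or of $\cV_2$. This proves $\mu$-semistability. If the slopes are equal, then by Lemma~\ref{lem:saturated} the fiber of $\cV'$ at a general point $(x,y)$ is both of the form $\cV_1|_x\otimes J_2$ and of the form $J_1\otimes\cV_2|_y$, for nonzero subspaces $J_1$, $J_2$. It is therefore the whole fiber.
\end{proof}

Let $\cC$ be the category of $\Gamma$-equivariant sheaves on $Y$ which are zero or semistable with the reduced Hilbert polynomial of $F_0\boxtimes F_0$. It is abelian, of finite length and closed under extensions.

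\begin{definition}\label{def:square}
Let $F$ be a vector bundle on $A$ with an $\iota$-linearization $\lambda$. Its \emph{square} $\Sq(F)$ is the bundle $F\boxtimes F$, on which $\sigma$ acts by the flip of the two factors and $\sigma\tau$ acts by $-(\lambda\boxtimes\lambda)$.
\end{definition}

Replacing $\lambda$ with $-\lambda$ does not change $\Sq(F)$. The traces of $\sigma$ and $\tau$ at the origin are $\rk F$ and $-\tr(\lambda^2)=-\rk F$. Therefore,
\begin{equation}\label{eq:thetazero}
\theta(\Sq(F))=0.
\end{equation}

\subsection{Simple factors}\label{sec:factors}
To each $z\in K$ we attach a linearized polystable representative $F_z$, and we decompose $\Sq(F_z)$ into simple objects of $\cC$.

\smallskip\noindent\emph{Type 0: $z\in K^s$.} The bundle $\Sq(F_z)$ is $\mu$-stable by Lemmas~\ref{lem:bundles} and~\ref{lem:product}.

\smallskip\noindent\emph{Type I: $z\in\Sigma\setminus\Omega$.} Here $F_z=F_1\oplus F_2$ with $F_2=\iota^*F_1\not\simeq F_1$, and the linearization exchanges the summands. Writing $F_{ij}=F_i\boxtimes F_j$, we have
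\[\Sq(F_z)=P\oplus Q,\qquad P=F_{11}\oplus F_{22},\qquad Q=F_{12}\oplus F_{21}.\]
On $P|_0$, the trace of $\sigma$ is $2r$ and that of $\tau$ is $0$.

\smallskip\noindent\emph{Type II: $z\in\Omega$.} Here $z=[F_1^{\oplus2}]$, and $F_1$ has a linearization $\lambda_1$. We take
\[F_z=(F_1,\lambda_1)\oplus(F_1,-\lambda_1).\]
For signs $\alpha,\beta$, let $B_{\alpha\beta}$ be the bundle $F_{11}=F_1\boxtimes F_1$ with $\sigma$ acting by $\alpha\cdot\mathrm{flip}$ and $\tau$ acting by $\beta\cdot\mathrm{flip}\circ(\lambda_1\boxtimes\lambda_1)$. In $\Sq(F_z)$, each of the two diagonal summands is $B_{+-}$. The symmetric and antisymmetric parts of the two mixed summands are $B_{++}$ and $B_{--}$. Thus
\[\Sq(F_z)=P\oplus U^{\oplus2}\oplus Q,\qquad P=B_{++},\quad U=B_{+-},\quad Q=B_{--}.\]

\smallskip
In types I and II, we obtain
\begin{equation}\label{eq:theta}
\theta(P)=2r,\qquad\theta(U)=0,\qquad\theta(Q)=-2r.
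\end{equation}

\begin{remark}
The minus sign in Definition~\ref{def:square} is essential. Without it, we would have $\theta(P)=\theta(Q)$ in type I.
\end{remark}

We need the extensions between the factors of type II. Set $V=\Ext^1(F_1,F_1)\simeq\C^4$, and let $o$ generate $\Ext^2(F_1,F_1)$. The Yoneda product is $xy=\omega(x,y)\,o$ for a symplectic form $\omega$ on $V$; see \cite{Muk84}. By \eqref{eq:minus}, $\iota$ acts on $V$ as $-1$. The algebra $\Ext^*(F_{11},F_{11})$ is the graded tensor square of $\Ext^*(F_1,F_1)$. For $x\in V$, put
\[a_x=x\otimes1+1\otimes x,\qquad b_x=x\otimes1-1\otimes x.\]
For the linearization $B_{++}$, the pair $(\sigma,\tau)$ acts on $a_x$ with signs $(+,-)$ and on $b_x$ with signs $(-,+)$. Hence
\begin{equation}\label{eq:quiver}
\begin{aligned}
\Ext^1_\Gamma(P,U)&=\Ext^1_\Gamma(U,P)=\{a_x\mid x\in V\},\\
\Ext^1_\Gamma(U,Q)&=\Ext^1_\Gamma(Q,U)=\{b_x\mid x\in V\},
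\end{aligned}
\end{equation}
and all other groups $\Ext^1_\Gamma$ among $P,U,Q$, including the self-extensions, vanish. With $o_\pm=o\otimes1\pm1\otimes o$, the products are
\begin{equation}\label{eq:products}
\begin{aligned}
a_xa_y&=\omega(x,y)\,o_++(x\otimes y-y\otimes x),\\
b_xb_y&=\omega(x,y)\,o_+-(x\otimes y-y\otimes x),\\
b_xa_y&=\omega(x,y)\,o_-+(x\otimes y+y\otimes x).
\end{aligned}
\end{equation}

\subsection{Admissible bundles}

\begin{definition}
An object $G\in\cC$ is \emph{admissible over} $z\in K$ if it has the same Jordan--H\"older factors in $\cC$ as $\Sq(F_z)$ and, when $z\in\Sigma$, it has no simple quotient other than $P$.
\end{definition}

An admissible object is a vector bundle of rank $4r^2$, and $\theta(G)=0$ by \eqref{eq:thetazero}.

\begin{proposition}\label{prop:structure}
Let $G$ be admissible over $z\in\Sigma$.
\begin{enumerate}
\item In type I, $G$ is a non-split extension $0\to Q\to G\to P\to0$, and $\dim\Ext^1_\Gamma(P,Q)=2$.
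\item In type II, $G$ has a filtration with successive quotients $P$, $U^{\oplus2}$, $Q$ from top to bottom. The extension classes are
\[(a_{u_1},a_{u_2})\in\Ext^1_\Gamma(P,U^{\oplus2}),\qquad(b_{u_2},-b_{u_1})\in\Ext^1_\Gamma(U^{\oplus2},Q),\]
where $u_1,u_2$ is a basis of a Lagrangian plane $\Lambda\subset V$. The plane $\Lambda$ determines $G$ up to isomorphism. Every Lagrangian plane occurs, and Zariski locally on the Lagrangian Grassmannian $\LG(2,V)$ these bundles form an algebraic family.
\item In both types, every nonzero proper subobject $G'\subset G$ satisfies $\theta(G')=-2r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first claim is the definition. The group $\Gamma$ permutes the four summands of $\Ext^1(P,Q)$ simply transitively. Since $\Hom(F_1,F_2)=0$, the K\"unneth formula gives
\begin{equation}\label{eq:extPQ}
\Ext^1_\Gamma(P,Q)\simeq\Ext^1(F_{11},F_{12})=1\otimes\Ext^1(F_1,F_2).
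\end{equation}
This space has dimension $v^2=2$.

(2) Consider the radical filtration of $G$. Its first layer is $P$. Each simple summand of a later layer has a nonzero extension group with the preceding layer. By \eqref{eq:quiver}, the second layer is $U^{\oplus k}$ with $k\in\{1,2\}$, and the third is $Q$. Write $(a_{u_i})_{i\leq k}$ and $(b_{w_i})_{i\leq k}$ for the two extension classes. The $u_i$ are linearly independent because $U$ is not a quotient of $G$. The $w_i$ are not all zero because $Q$ does not occur in the second layer.

The Yoneda product of two consecutive extension classes of a filtration vanishes. By \eqref{eq:products}, this means that
\[\sum_i w_iu_i=0\ \text{ in }\Sym^2V,\qquad\sum_i\omega(w_i,u_i)=0.\]
The first equation forces $k=2$ and $(w_1,w_2)=\kappa(u_2,-u_1)$ with $\kappa\neq0$. The second then gives $\omega(u_1,u_2)=0$. The three layers exhaust $G$, and an automorphism of $Q$ normalizes $\kappa$ to $1$.

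A change of basis of $\Lambda$ is absorbed by automorphisms of $U^{\oplus2}$ and $Q$. The class $(b_{u_2},-b_{u_1})$ determines the radical $G^1$ of $G$. Since $\Ext^1_\Gamma(P,Q)=0$, there is an exact sequence
\[0\lra\Ext^1_\Gamma(P,G^1)\lra\Ext^1_\Gamma(P,U^{\oplus2})\lra\Ext^2_\Gamma(P,Q).\]
It shows that $(a_{u_1},a_{u_2})$ lifts uniquely, so $G$ exists and is unique. The same construction works with coefficients in the ring of an affine open subset of $\LG(2,V)$ over which the tautological bundle is trivial.

(3) The quotient $G/G'$ is nonzero, so it has the factor $P$, and $G'$ does not. Moreover, $Q$ is the only simple subobject of $G$. This is clear in type I, and in type II it follows from the linear independence of $w_1,w_2$. So $G'$ has the factor $Q$, and we conclude by \eqref{eq:theta}.
\end{proof}

In particular, the admissible bundles over all points of $K$ form a bounded family of equivariant bundles.

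\section{First-order deformations of admissible bundles}\label{sec:ext}

\begin{proposition}\label{prop:ext}
If $G$ is admissible, then $\dim\Ext^1_\Gamma(G,G)\leq6$.
\end{proposition}

\begin{proof}
In type 0, the K\"unneth formula gives $\Ext^1_\Gamma(G,G)\simeq\Ext^1(F_z,F_z)^\iota$, and we apply Lemma~\ref{lem:symmetric}.

In the other types, let $G_0,G_1,\dots$ be the layers of Proposition~\ref{prop:structure}, with $G_0=P$. Let $e\in\bigoplus_j\Ext^1_\Gamma(G_j,G_{j+1})$ be the sum of the extension classes. We assign the weight $l$ to $\Ext^*_\Gamma(G_j,G_{j+l})$. The filtration yields a spectral sequence
\[\Ext^*_\Gamma\Bigl(\bigoplus_j G_j,\bigoplus_j G_j\Bigr)\Longrightarrow\Ext^*_\Gamma(G,G);\]
see \cite[Section~2.A]{HL10}. Its first differential $d$ is the graded commutator with $e$, up to signs which play no role below, and it raises the weight by one. It suffices to bound the cohomology of $d$ in degree one. Only the weights $1$, $0$ and $-1$ occur in that degree.

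\smallskip\noindent\emph{Type I.} Under \eqref{eq:extPQ}, the class $e$ corresponds to $1\otimes\epsilon$ with $\epsilon\neq0$. Its component in $\Ext^1(F_{11},F_{21})$ is $\epsilon\otimes1$.
\begin{itemize}
\item \emph{Weight $1$.} The contribution is $\Ext^1_\Gamma(P,Q)/\C e$, of dimension $1$.

\item \emph{Weight $0$.} Set $V_i=\Ext^1(F_i,F_i)\simeq\C^4$. There is no $\Ext^1$ between $F_{11}$ and $F_{22}$, or between $F_{12}$ and $F_{21}$. So a class in $\Ext^1_\Gamma(P,P)$ is determined by its component on $F_{11}$, which is $x\otimes1+1\otimes x$ with $x\in V_1$. A class in $\Ext^1_\Gamma(Q,Q)$ is determined by its component $y\otimes1+1\otimes y'$ on $F_{12}$, and by $\tau$-invariance $y\in V_1$ determines $y'\in V_2$. The component of the differential in
\[V_1\otimes\Ext^1(F_1,F_2)\subset\Ext^2(F_{11},F_{12})\]
is $(\pm x\pm y)\otimes\epsilon$. Hence the kernel of $d$ has dimension at most $4$.

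\item \emph{Weight $-1$.} As in \eqref{eq:extPQ}, a class in $\Ext^1_\Gamma(Q,P)$ corresponds to an element $\phi\in\Ext^1(F_2,F_1)\simeq\C^2$. The component of its differential in $\Ext^2(F_{11},F_{11})$ is $\pm(1\otimes\phi\epsilon+\phi\epsilon\otimes1)$. By Serre duality, $\phi\epsilon=0$ is a nontrivial linear condition. Hence the kernel of $d$ has dimension at most $1$.
\end{itemize}
The total is at most $1+4+1=6$.

\smallskip\noindent\emph{Type II.} Write $(w_1,w_2)=(u_2,-u_1)$. By \eqref{eq:quiver}, the part of degree one has dimension $16$ in each of the weights $\pm1$, and it vanishes in weight $0$.
\begin{itemize}
\item \emph{Weight $1$.} The endomorphisms of $P\oplus U^{\oplus2}\oplus Q$ form a space of dimension $6$, and only the scalars commute with $e$. So the coboundaries have dimension $5$. The image of $d$ in $\Ext^2_\Gamma(P,Q)$ is spanned by the products $b_xa_y$ with $x\in\Lambda$ or $y\in\Lambda$. It contains $o_-$, since
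\[b_xa_y-b_ya_x=2\,\omega(x,y)\,o_-.\]
Modulo $o_-$, it is the subspace $\Lambda\cdot V\subset\Sym^2V$, of dimension $7$. The contribution therefore has dimension $16-8-5=3$.

\item \emph{Weight $-1$.} Consider a cocycle with components
\[(a_{p_1},a_{p_2})\in\Ext^1_\Gamma(U^{\oplus2},P),\qquad(b_{q_1},b_{q_2})\in\Ext^1_\Gamma(Q,U^{\oplus2}).\]
The equation in $\Ext^2_\Gamma(P,P)$ is $\sum_ia_{p_i}a_{u_i}=0$. By \eqref{eq:products}, it implies $p_1\wedge u_1+p_2\wedge u_2=0$. By Cartan's lemma, $p_i=\sum_j\kappa_{ij}u_j$ for a symmetric $2\times2$ matrix $(\kappa_{ij})$. The equations in $\Ext^2_\Gamma(U^{\oplus2},U^{\oplus2})$ are
\[a_{u_i}a_{p_j}\pm b_{q_i}b_{w_j}=0\qquad(1\leq i,j\leq2).\]
If $p_1=p_2=0$, they give $q_i\wedge w_1=q_i\wedge w_2=0$, so $q_i=0$. Thus the cocycle is determined by $(\kappa_{ij})$, and the contribution has dimension at most $3$.
\end{itemize}
The total is at most $3+3=6$.
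\end{proof}

\section{Limits of squares}\label{sec:limits}
Let $R=\C[[t]]$, and denote generic fibers over $\Spec R$ by the subscript $\eta$. The next proof adapts Langton's method of elementary modifications \cite{Lan75}.

\begin{proposition}\label{prop:limit}
Let $\Spec R\to K$ be a morphism sending the generic point to $K^s$ and the closed point to $z$. After a finite extension of $R$, the generic point classifies an $\iota$-linearized bundle $\cF_\eta$, and $\Sq(\cF_\eta)$ extends to a $\Gamma$-equivariant vector bundle on $Y\times\Spec R$ whose special fiber is admissible over $z$.
\end{proposition}

\begin{proof}
After a finite extension, the morphism comes from a flat family $\cF$ of semistable sheaves; see \cite[Theorem~2.B.1]{HL10}. By Lemma~\ref{lem:symmetric}, we may also assume that $\cF_\eta$ has a linearization $\lambda$. Lemmas~\ref{lem:bundles} and~\ref{lem:product} hold over any algebraically closed extension of $\C$, so $\cF_\eta$ and $\Sq(\cF_\eta)$ are geometrically $\mu$-stable.

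\smallskip\noindent\emph{Step 1: we may assume that $\lambda$ extends to $\cF$.} Let $\mathcal A$ be the abelian category of semistable sheaves on $A$ with the reduced Hilbert polynomial of $v$. Call a coherent $R$-flat extension of $\cF_\eta$ a \emph{model} if its special fiber lies in $\mathcal A$. Suppose that $t^l\cF\subset\cF'\subset\cF$, and view $T=\cF/\cF'$ as a sheaf on $A$. We claim that $\cF'$ is a model if and only if $T\in\mathcal A$. Indeed, $T$ is the cokernel of $\cF'/t^l\cF'\to\cF/t^l\cF$, which gives one implication. The other follows from the exact sequence
\[0\lra\ker(t\colon T\to T)\lra\cF'/t\cF'\lra\cF/t\cF\lra T/tT\lra0.\]
Any two models are contained in some $t^{-l}\cF$, so the claim shows that their intersection is a model. We replace $\cF$ with the invariant model $\cF\cap\lambda(\iota^*\cF)$. Since $K$ is separated, its special fiber $F$ still represents $z$. If $z\in K^s$, we are done.

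\smallskip\noindent\emph{Step 2: $\Sq(F)$ has the same simple factors as $\Sq(F_z)$.} In type I, the sheaf $F$ contains one of $F_1,F_2$. By symmetry it contains both, so $F\simeq F_z$ equivariantly.

In type II, $F$ is an equivariant extension of two linearized bundles $(F_1,\pm\lambda_1)$. Suppose that the two signs agree, and give $F_1$ this linearization. Since $V^\iota=0$, we get $\Ext^1_\iota(F_1,F)=0$. By Nakayama's lemma, $\Ext^1_\iota(F_1\otimes R,\cF)=0$, so the inclusion $F_1\to F$ lifts to a map $F_1\otimes R\to\cF$. This contradicts the stability of $\cF_\eta$. Hence the signs differ, and the induced filtration of $\Sq(F)$ has associated graded object $\Sq(F_z)$.

\smallskip\noindent\emph{Step 3: elementary modifications.} Set $\cG_0=\cG=\Sq(\cF)$. If $\cG_j/t\cG_j$ has a simple quotient $C\not\simeq P$ in $\cC$, let $\cG_{j+1}=\ker(\cG_j\to C)$. This sheaf is $R$-flat, and its special fiber is an extension of $\ker(\cG_j/t\cG_j\to C)$ by $C$. The simple factors are thus unchanged, and $\cG_{j+1}$ is a vector bundle. It remains to prove that the process stops.

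Suppose that it does not. Then $T_j=\cG/\cG_j$ is an object of $\cC$ of length $j$, without the factor $P$, on which $t$ acts nilpotently. For fixed $l$, the quotients $T_j/t^lT_j$ of $\cG/t^l\cG$ stabilize as $j\to\infty$ to an object $T^{(l)}$, and $T^{(l+1)}/t^lT^{(l+1)}=T^{(l)}$. By Grothendieck's existence theorem, there is a coherent quotient $\cT$ of $\cG$ with $\cT/t^l\cT=T^{(l)}$ for all $l$.

If $T^{(l+1)}=T^{(l)}$ for some $l$, then $t^lT_j=0$ and $T_j=T^{(l)}$ for large $j$, which is absurd. So each $t^l\cT/t^{l+1}\cT$ is a nonzero object of $\cC$. It is a quotient of $T^{(1)}$, which lacks the factor $P$, so its rank is less than $\rk\cG$. For large $l$, the sheaf $t^l\cT$ is $R$-flat with generic fiber $\cT_\eta$. Therefore $\cT_\eta$ is a quotient of $\Sq(\cF_\eta)$ of the same slope and of smaller positive rank. This contradicts $\mu$-stability.
\end{proof}

\section{Stable bundles on the Hilbert scheme}\label{sec:transfer}

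\subsection{The McKay functor}
Let $\mathcal I\subset W\times S^n$ be the isospectral Hilbert scheme, and consider the natural maps
\[X\xleftarrow{\;p_1\;}\widetilde A^{\,n}\xrightarrow{\;q_1\;}S^n\xleftarrow{\;p_2\;}\mathcal I\xrightarrow{\;q_2\;}W.\]
For $n=2$, the scheme $\mathcal I$ is the blowup of the diagonal of $S^2$. The maps $q_1$ and $q_2$ are finite and flat, the latter by \cite{Hai01}. Set
\[\Psi_1=(q_{1*}p_1^*(-))^{(\Z/2)^n},\qquad\Psi_2=(q_{2*}p_2^*(-))^{\mathfrak S_n},\qquad\Psi=\Psi_2\circ\Psi_1.\]
The functor $\Psi$ takes $D$-equivariant vector bundles on $X$ to vector bundles of the same rank on $W$. It is exact, and it can be applied to families. Let $X^\circ\subset X$ be the locus where $D$ acts freely; its complement has codimension two. Over $X^\circ/D$, the map $\rho$ is an isomorphism and $\Psi$ is descent.

The map $\rho$ has $17$ exceptional prime divisors. The Hilbert--Chow divisor $\Delta$ lies over the fixed locus of $\sigma$. For $x\in A[2]$, the divisor $\Delta_x$ lies over the component $\{x\}\times A^{n-1}$ of the fixed locus of $\iota_1$. Given an equivariant bundle $\cV$, let $\nu(\cV)$ and $\nu_x(\cV)$ be the ranks of the $(-1)$-eigenbundles of $\sigma$ and $\iota_1$ along these loci. We identify $H^2(X,\Q)^D$ with $H^2(X/D,\Q)$.

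\begin{lemma}\label{lem:mckay}
For every $D$-equivariant vector bundle $\cV$ on $X$, we have
\begin{gather*}
\Ext^i_W(\Psi\cV,\Psi\cV)\simeq\Ext^i_D(\cV,\cV),\\
c_1(\Psi\cV)=\rho^*c_1(\cV)-\tfrac12\nu(\cV)\,\Delta-\tfrac12\sum_{x\in A[2]}\nu_x(\cV)\,\Delta_x.
\end{gather*}
\end{lemma}

\begin{proof}
The derived functor of $\Psi_2$ is an equivalence $D^b_{\mathfrak S_n}(S^n)\to D^b(W)$. This is the McKay correspondence of \cite{BKR01,Hai01}, in the form given in \cite[Section~2]{Kru18}.

For $\Psi_1$, let $\rho_1\colon S^n\to(A/\iota)^n$ be the contraction. Analytically locally, its target is a product of $A_1$ singularities and a smooth factor, and $\cV$ is a sum of characters of the stabilizer. On the resolution of an $A_1$ singularity, the two characters of $\Z/2$ give line bundles of degrees $0$ and $1$ on the exceptional curve. Line bundles of degree at least $-1$ have no higher direct image. By the K\"unneth formula, $\cHom(\Psi_1\cV,\Psi_1\cV)$ has no higher direct images under $\rho_1$. The natural map
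\[\cHom(\cV,\cV)^{(\Z/2)^n}\lra\rho_{1*}\cHom(\Psi_1\cV,\Psi_1\cV)\]
of sheaves on $(A/\iota)^n$ is an isomorphism in codimension one. Its source is reflexive and its target is torsion-free, so it is an isomorphism. It is also $\mathfrak S_n$-equivariant. Taking cohomology and invariants gives the first claim.

The difference $c_1(\Psi\cV)-\rho^*c_1(\cV)$ is a combination of the exceptional divisors. A general fiber of $\Delta\to\rho(\Delta)$ is a rational curve on which $\Delta$ has degree $-2$ and each $\Delta_x$ has degree $0$. By the local description above, $\Psi\cV$ has degree $\nu(\cV)$ on this curve. This gives the coefficient of $\Delta$, and the other coefficients are found in the same way.
\end{proof}

\subsection{Twisted induction}
Let $\Gamma'\subset D$ be the product of $\Gamma$ with the group of signed permutations of the last $n-2$ coordinates. It has index $n(n-1)$. Let $N$ be the pullback to $A$ of an ample line bundle on $A/\iota$. Define $s_\pm\colon Y\to A$ by $s_\pm(x,y)=x\pm y$. For positive integers $k$ and $m$, set
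\[L=s_+^*N^{k}\otimes s_-^*N^{-k}\ \text{ on }Y,\qquad\cL=L\boxtimes N^m\boxtimes\dots\boxtimes N^m\ \text{ on }X.\]
Note that $\iota_1^*L\simeq L^{-1}$. The line bundle $\cL$ is pulled back from $X/\Gamma'$. We give it the resulting linearization, for which stabilizers act trivially on fibers.

\begin{definition}
Let $\pr\colon X\to Y$ be the projection to the first two factors. For a $\Gamma$-equivariant vector bundle $G$ on $Y$, set
\[I(G)=\Ind_{\Gamma'}^D(\pr^*G\otimes\cL),\qquad E(G)=\Psi(I(G)).\]
\end{definition}

The functor $E$ is exact and multiplies ranks by $n(n-1)$. Explicitly,
\begin{equation}\label{eq:summands}
I(G)=\bigoplus_{i<j}\bigl(G_{ij}^+\oplus G_{ij}^-\bigr).
\end{equation}
Here $G_{12}^+=\pr^*G\otimes\cL$, the bundle $G^+_{ij}$ is obtained from it by moving the first two coordinates to positions $i$ and $j$, and $G_{ij}^-=\iota_i^*G_{ij}^+$.

\begin{proposition}\label{prop:induction}
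There are integers $k$ and $m$ such that, for every admissible $G$,
\[\Ext^1_W(E(G),E(G))\simeq\Ext^1_\Gamma(G,G).\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mckay} and Frobenius reciprocity, the left-hand side is $\Ext^1_{\Gamma'}(G_{12}^+,I(G))$. The summand $G_{12}^+$ of $I(G)$ contributes $\Ext^1_\Gamma(G,G)$, since $H^1(A^{n-2},\cO)$ has no invariants under sign changes. We show that the other summands contribute nothing.

We first claim that if $\cV$ ranges over a bounded family of vector bundles on $Y$, then
\begin{equation}\label{eq:index}
H^q(Y,\cV\otimes L^{-2})=0\quad\text{for }q\neq2\text{ and }k\gg0.
\end{equation}
Push forward along the isogeny $(s_+,s_-)\colon Y\to Y$. We must then consider the cohomology of $\cV_0\otimes(N^{-2k}\boxtimes N^{2k})$, where $\cV_0$ ranges over another bounded family of vector bundles. There are positive integers $l_0,l_1$, independent of $\cV_0$, and exact sequences
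\[0\lra\cV_{j+1}\lra(N^{-l_j}\boxtimes N^{-l_j})^{\oplus n_j}\lra\cV_j\lra0\qquad(j=0,1).\]
If $2k>l_0,l_1$, the twists of the middle terms have cohomology in degree two only. As $\dim Y=4$, it follows that the twist of $\cV_0$ has no $H^3$ and no $H^4$. The same argument for $\cV_0^\vee$ and the opposite twist, combined with Serre duality, gives the vanishing of $H^0$ and $H^1$. This proves \eqref{eq:index}.

Now $\cHom(G_{12}^+,G_{12}^-)=\pr^*(G^\vee\otimes\iota_1^*G\otimes L^{-2})$. By \eqref{eq:index}, we can fix $k$ such that $\Ext^1(G_{12}^+,G_{12}^-)=0$ for all admissible $G$.

The remaining summands are the $G_{ij}^\pm$ with $j\geq3$. Consider the projection of $X$ which forgets the $j$th coordinate. The restriction of $\cHom(G_{12}^+,G_{ij}^\pm)$ to any of its fibers is the tensor product of $N^{-m}$ with a member of a bounded family of bundles on $A$ which does not depend on $m$. For $m\gg0$, it has no $H^0$ and no $H^1$, by Serre duality and Serre vanishing. The Leray spectral sequence gives $\Ext^1(G_{12}^+,G_{ij}^\pm)=0$.
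\end{proof}

We fix such $k$ and $m$ from now on.

\begin{lemma}\label{lem:subobjects}
Let $G$ be admissible over $z$.
\begin{enumerate}
\item The bundle $I(G)$ is $\mu$-semistable. Its saturated $D$-invariant subsheaves of the same slope are the bundles $I(G')$, where $G'\subset G$ is a subobject in $\cC$.
\item The isomorphism class of $E(G)$ determines $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $G_{12}^+$ is an iterated extension of bundles $\pr^*(F'\boxtimes F'')\otimes\cL$, where $F'$ and $F''$ are stable summands of $F_z$. These are $\mu$-stable by Lemma~\ref{lem:product}, and their Chern characters are proportional. The class of the polarization of $X$ is $D$-invariant. Hence all summands in \eqref{eq:summands} are semistable with the same reduced Hilbert polynomial, and $I(G)$ satisfies the hypothesis of Lemma~\ref{lem:saturated}.

The class $c_1(L)$ is a nonzero element of $H^1(A,\Q)\otimes H^1(A,\Q)$, while $c_1(F'\boxtimes F'')$ has no such mixed K\"unneth component. So for a Jordan--H\"older factor of $G_{ij}^\pm$, the mixed part of $c_1/\rk$ is $\pm c_1(L)$, placed in positions $i$ and $j$. In particular, distinct summands of \eqref{eq:summands} have no common factor.

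(1) By Lemma~\ref{lem:saturated}, a saturated subsheaf of the same slope is a subobject in the category of semistable sheaves. As the summands have no common factor, it is the direct sum of its intersections with them. The functor $\pr^*(-)\otimes\cL$ is exact and fully faithful, and it sends the stable factors of $G$ to stable sheaves. By induction on the length, every subobject of $G_{12}^+$ is therefore of the form $\pr^*G'\otimes\cL$. If the given subsheaf is $D$-invariant, then $G'$ is $\Gamma$-invariant and the subsheaf is $I(G')$. The converse is clear.

(2) The bundle $E(G)$ determines $I(G)$ on $X^\circ$, hence on $X$. The mixed K\"unneth components then single out the factors of $G_{12}^+$ in $\gr I(G)$. Their sum is $\pr^*(F_z\boxtimes F_z)\otimes\cL$. Removing $\cL$ and restricting to $A\times\{0\}^{n-1}$, we recover $F_z^{\oplus2r}$, and so $z$.
\end{proof}

\subsection{Stability}
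Let $H_0$ be the pullback to $W$ of an ample divisor on $X/D$ whose pullback to $X$ is numerically proportional to the polarization of $X$. Let $H_1$ be any ample divisor on $W$.

\begin{proposition}\label{prop:stability}
Let $H=H_0+\varepsilon H_1$, where $\varepsilon>0$ is rational and sufficiently small. Then $E(G)$ is $\mu_H$-stable for every admissible $G$.
\end{proposition}

\begin{proof}
Let $G'$ be a nonzero subobject of an admissible bundle. We first compute $c_1(E(G'))$ using the decomposition \eqref{eq:summands} for $G'$.
\begin{itemize}
\item The involution $\iota_1$ exchanges the two summands indexed by each pair $(1,j)$. Along its fixed locus, it acts trivially on the other summands. So $\nu_x(I(G'))=(n-1)\rk G'$.
\item For $j\geq3$, the involution $\sigma$ exchanges the summands indexed by $(1,j)$ with those indexed by $(2,j)$. Along its fixed locus, it acts trivially on the summands with $i\geq3$. Since $\iota_1\sigma\iota_1=\tau$, its trace on the two summands indexed by $(1,2)$ is $\theta(G')$. So $\nu(I(G'))=(2n-3)\rk G'-\frac12\theta(G')$.
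\end{itemize}
The class $c_1(G')/\rk G'$ is the sum of the two pullbacks of $c/r$. Hence, by Lemma~\ref{lem:mckay}, there is a class $\xi\in H^2(W,\Q)$, independent of $G'$, such that
\begin{equation}\label{eq:c1}
\frac{c_1(E(G'))}{\rk E(G')}=\xi+\frac{\theta(G')}{4\rk E(G')}\,\Delta.
\end{equation}
For admissible $G$, the right-hand side is $\xi$.

Now let $E'\subset E(G)$ be a nonzero proper saturated subsheaf. Its pullback to $X^\circ$ extends to a saturated $D$-invariant subsheaf $\cV'\subset I(G)$. The exceptional divisors of $\rho$ have degree zero with respect to $H_0$. So $\mu_{H_0}(E')$ is a fixed positive multiple of $\mu(\cV')$, and $\mu_{H_0}(E')\leq\mu_{H_0}(E(G))$ by Lemma~\ref{lem:subobjects}.

Suppose that the inequality is strict. The difference is then at least $(\rk E(G))^{-2}$. By boundedness, there is an $l$ such that every $E(G)$ embeds in a sum of copies of $\cO_W(lH_1)$. Thus $l(\rk E')H_1-c_1(E')$ is effective, and it has nonnegative degree against each product of nef classes $H_0^{i}H_1^{2n-1-i}$. Expanding $H^{2n-1}$, we find a constant $C$, independent of $G$ and $E'$, such that
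\[\mu_H(E')-\mu_H(E(G))\leq-(\rk E(G))^{-2}+C\varepsilon\qquad(0<\varepsilon\leq1).\]
This is negative for small $\varepsilon$.

Suppose instead that equality holds. By Lemma~\ref{lem:subobjects}, $\cV'=I(G')$ for a nonzero proper subobject $G'\subset G$. The saturated subsheaves $E'$ and $E(G')$ agree generically, so they are equal. By \eqref{eq:c1} and Proposition~\ref{prop:structure}(3),
\[\mu_H(E')-\mu_H(E(G))=\frac{-2r}{4\rk E'}\;\Delta\cdot H^{2n-1}<0.\qedhere\]
\end{proof}

\section{The connected component}\label{sec:component}
Fix $H$ as in Proposition~\ref{prop:stability}, and replace it with an integral multiple. \'Etale locally on $K^s$, there is a universal bundle with an $\iota$-linearization, by Lemma~\ref{lem:symmetric}. The bundles $E(\Sq(F))$, for $F\in K^s$, thus have a common Chern character $w$, and they define a morphism
\[\varphi\colon K^s\lra M:=M_H(w).\]
Let $Z\subset M$ be the closure of its image, with the reduced structure.

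\begin{theorem}\label{thm:component}
The scheme $M$ is smooth along $Z$, and $Z$ is a connected component of $M$. The map $\varphi$ extends to an isomorphism $\widetilde K\simeq Z$. The points of $Z$ are exactly the $\mu_H$-stable vector bundles $E(G)$ with $G$ admissible.
\end{theorem}

\begin{proof}
\emph{Step 1: the points of $Z$.} Let $Z'\subset K\times M$ be the closure of the graph of $\varphi$. It is a projective sixfold which surjects onto $K$ and onto $Z$. Given a point $(z,y)\in Z'$, choose a morphism $\Spec R\to Z'$ sending the closed point to $(z,y)$ and the generic point to the graph. Let $\cG$ be the family provided by Proposition~\ref{prop:limit}, and let $G$ be its special fiber. By Proposition~\ref{prop:stability}, $E(\cG)$ is a family of stable bundles. Since $M$ is separated, we obtain
\begin{equation}\label{eq:points}
y=[E(G)]\quad\text{with $G$ admissible over }z.
\end{equation}
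By Lemma~\ref{lem:subobjects}(2), the projection $Z'\to Z$ is bijective. In particular, $\dim Z=6$.

\smallskip\noindent\emph{Step 2: smoothness.} The tangent space of $M$ at the stable point $[E(G)]$ is $\Ext^1_W(E(G),E(G))$. By Propositions~\ref{prop:ext} and~\ref{prop:induction}, it has dimension at most $6$. So $M$ is smooth of dimension $6$ at every point of $Z$, and $Z$ is both open and closed in $M$. By Zariski's main theorem, $Z'\to Z$ is an isomorphism. We obtain a projective birational morphism
\[\pi\colon Z\lra K\]
which is an isomorphism over $K^s$.

\smallskip\noindent\emph{Step 3: the fibers of $\pi$.} Let $z\in\Sigma$. All admissible bundles over $z$ have the same simple factors, so by \eqref{eq:points} their images under $E$ have Chern character $w$. By Proposition~\ref{prop:structure}, they define a morphism to $M$ from $\PP^1$ in type I, and from the threefold $\LG(2,V)$ in type II. Its image contains $\pi^{-1}(z)$, again by \eqref{eq:points}. Hence the fibers over $\Omega$ have dimension at most $3$, and each fiber over $\Sigma\setminus\Omega$ is finite or an irreducible curve. Consequently, every exceptional prime divisor of $\pi$ dominates $\Sigma$.

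\smallskip\noindent\emph{Step 4: $\pi$ is crepant.} The canonical class of $Z$ is represented by an effective exceptional divisor $J$. Let $T\subset K$ be a general complete intersection of four very ample divisors. The surface $T$ avoids $\Omega$, and it meets $\Sigma$ in a nonempty finite set of $A_1$ points of $T$. By Bertini's theorem, $\pi^{-1}(T)$ is a smooth surface. By Step~3, it has a single exceptional curve over each singular point of $T$, so it is the minimal resolution. Adjunction gives $J|_{\pi^{-1}(T)}=0$. Since every exceptional prime divisor meets $\pi^{-1}(T)$, we conclude that $J=0$.

\smallskip\noindent\emph{Step 5: comparison with $\widetilde K$.} The projective crepant resolutions $Z$ and $\widetilde K$ of $K$ are isomorphic in codimension one; see \cite[Corollary~3.54]{KM98}. Thus each has a single exceptional prime divisor, and the two divisors define the same valuation. Since $K$ is $\Q$-factorial, the negative of this divisor is relatively ample on both resolutions. They are therefore the relative $\operatorname{Proj}$ of the same graded $\cO_K$-algebra, and $Z\simeq\widetilde K$ over $K$.

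Finally, Theorem~\ref{thm:known}(3) now shows that the fibers of $\pi$ have dimension $1$ over $\Sigma\setminus\Omega$ and dimension $3$ over $\Omega$. They thus coincide with the images of $\PP^1$ and $\LG(2,V)$ from Step~3. So $E(G)$ lies in $Z$ for every admissible $G$.
\end{proof}

\end{document}
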